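\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\UM}{\mathrm{Um}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Dot products modulo $N$ beyond the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the unimodular graphs controls dot product equations over finite valuation rings, but only for dense sets. We treat sets of all sizes. Over $\Z/(p^\ell)$, and in any dimension, we bound the number of point--hyperplane incidences in terms of how the configuration branches, digit by digit. In its entropy form the bound is sharp for arbitrary branching patterns, up to an error depending only on $\ell$ and the dimension. The result extends to $\Z/(N)$. The main step is a Szemer\'edi--Trotter theorem over $\Z/(p^2)$, obtained by the polynomial method in a formal multiplicative group. In particular, a planar configuration over $\F_p$ which lifts to $\Z/(p^2)$ obeys the classical Szemer\'edi--Trotter bound, whatever its size.
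\end{abstract}
\maketitle

\section{Introduction}

\subsection{The counting problem}
Let $R$ be a finite commutative ring and let $n\geq 1$. A \emph{point} is a pair $a=(x,y)\in R^n\times R$, a \emph{hyperplane} is a pair $h=(z,b)\in R^n\times R$, and the two are \emph{incident} when
\[
y=z\cdot x+b.
\]
For $n=1$ we speak of lines. Given a set of points $P$ and a set of hyperplanes $L$, we would like to know how many incidences there can be. Throughout, $p$ is a prime and $C$ is an absolute constant, not always the same.

The maps $a\mapsto[x,y,1]$ and $h\mapsto[z,-1,b]$ turn incidences into edges of the unimodular graph $\UM_0(R^{n+2})$. Nica \cite{Ni} found the eigenvalues of this graph for a finite valuation ring of length $\ell$ whose residue field has odd size $q$. They show that the number of incidences is
\[
q^{-\ell}|P||L|+O\big(q^{n(\ell-1/2)}\sqrt{|P||L|}\big),
\]
which improves earlier work of Covert, Iosevich and Pakianathan \cite{CIP}. The error term dominates as soon as the densities of $P$ and $L$ have product below $q^{-n}$.

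For fields and $n=1$, the range below this threshold was recently opened up by Lewko \cite[Thm.1]{Le}; see also Miao and Xie \cite{MX}. Over a field of characteristic $p$, the number of incidences between $P$ and $L$ is at most
\begin{equation}\label{eq:lewko}
3(|P||L|)^{2/3}+|P|+|L|+2|P||L|/p.
\end{equation}
The last term is needed because of the full plane over $\F_p$, which has $p^2$ points, $p^2$ lines and $p^3$ incidences.

Over rings, a new question arises. The plane over $\F_p$ sits inside the plane over $\F_p[t]/(t^2)$. How much of it survives in the plane over $\Z/(p^2)$? Eigenvalues cannot tell, as they are the same for the two rings.

\begin{thm}\label{thm:lift}
Let $P$ and $L$ be sets of points and lines over $\Z/(p^2)$, each of which is mapped injectively by reduction modulo $p$. Then the number of incidences is at most
\[
C\big((|P||L|)^{2/3}+|P|+|L|\big).
\]
In particular, however the points and lines over $\F_p$ are lifted to $\Z/(p^2)$, at most $Cp^{8/3}$ of the $p^3$ incidences are preserved.
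\end{thm}

A precedent is Langer's theorem \cite{La} that Hirzebruch-type inequalities hold for line arrangements which lift modulo $p^2$. Our argument is of a different kind.

\subsection{The counting problem over $\Z/(p^\ell)$}
Theorem~\ref{thm:lift} is the simplest case of a general result. Without injectivity, the count depends on how the configuration is spread among residue classes, and we need a way of recording this.

A \emph{random flag} is a random incident pair $(a,h)$. We measure it by the mutual information $\I(a;h)=\Ent(a)+\Ent(h)-\Ent(a,h)$. If the flag is uniformly distributed on a set $\mathcal I\subseteq P\times L$ of incidences, then
\begin{equation}\label{eq:count}
|\mathcal I|\leq e^{-\I(a;h)}\,|P||L|.
\end{equation}
Lower bounds for information are thus upper bounds for incidences.

Say that a random variable is \emph{$k$-spread given $W$} if, conditionally on any value of $W$, it takes each value with probability at most $1/k$. It is then $k$-spread given any function of $W$. We use this remark repeatedly.

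Let $R=\Z/(p^\ell)$, and expand the coordinates of $x$ and $z$ in base $p$, as $x_c=\sum_{i<\ell}x_{c,i}\,p^i$ and $z_c=\sum_{i<\ell}z_{c,i}\,p^i$. List the digits of $x$ coordinate by coordinate, in the order $x_1,\dots,x_n$. List those of $z$ in the order $z_n,\dots,z_1$. Within a coordinate, lower digits come first.

\begin{defn}
A random flag has \emph{branching} $(k,r)$, where $k_{c,i},r_{c,i}\geq1$, if
\begin{itemize}
\item each $x_{c,i}$ is $k_{c,i}$-spread given $h$ and the preceding digits of $x$, and
\item each $z_{c,i}$ is $r_{c,i}$-spread given $a$ and the preceding digits of $z$.
\end{itemize}
\end{defn}

For $n=1$ this says that the points on a line, and the lines through a point, form trees which split into at least $k_i$, respectively $r_i$, evenly weighted branches at level $i$. Every random flag has a branching, so this is a description rather than a restriction. Put
\[
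\gamma_j=\max\big\{\log_p(k_{c,i}\,r_{c,i'}):\ 1\leq c\leq n,\ i+i'=j,\ k_{c,i}\geq2,\ r_{c,i'}\geq2\big\},
\]
where the maximum of the empty set is $0$, and
\[
\sigma_j=\max\big\{\min\{1,\gamma_j\},\ \gamma_{j-1}-1\big\},\qquad \Sigma=\sigma_0+\dots+\sigma_{\ell-1}.
\]
One should think of long multiplication. The $j$-th column of $z\cdot x$ has size $p^{\gamma_j}$, and whatever exceeds $p$ is carried to the next column.

\begin{thm}\label{thm:main}
A random flag over $\Z/(p^\ell)$ with branching $(k,r)$ satisfies
\[
\I(a;h)\geq\Sigma\log p-C\ell.
\]
In particular, if the uniform distribution on a set of incidences $\mathcal I\subseteq P\times L$ has branching $(k,r)$, then $|\mathcal I|\leq C^\ell p^{-\Sigma}|P||L|$.
\end{thm}

The constant depends on none of $p$, $\ell$, $n$, and the main term cannot be improved.

\begin{thm}\label{thm:sharp}
Given any numbers $k_{c,i}\in\{1\}\cup[2,p]$ and $r_{c,i}\in\{1\}\cup[2,p/2]$, there is a random flag over $\Z/(p^\ell)$ with branching $(k,r)$ such that
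\[
\I(a;h)\leq\Sigma\log p+C\ell\log(2n\ell).
\]
\end{thm}

For branching which is not delayed, Mann's theorem on sumsets gives a closed form.

\begin{cor}\label{cor:mann}
Let $n=1$ and $\alpha,\beta>0$. Consider a random flag over $\Z/(p^\ell)$ with branching numbers $k_i,r_i\in\{1\}\cup[2,p]$, such that $k_0\cdots k_{j-1}\geq p^{\alpha j}$ and $r_0\cdots r_{j-1}\geq p^{\beta j}$ for $1\leq j\leq\ell$. Then
\[
\I(a;h)\geq\min\{1,\alpha+\beta\}\log p^\ell-C\ell.
\]
\end{cor}

The case $n=\ell=1$ of Theorem~\ref{thm:main} is a weighted form of \eqref{eq:lewko}. For $\ell\geq2$, Chu \cite{Ch} has extended earlier finite field bounds to well-separated lines, and has proved a high--low inequality. For fixed $p$ and $\ell\to\infty$, Ren and Shen \cite{RS} and Shen \cite{Sh} have proved the sharp planar Furstenberg estimate over $\mathbb Q_p$, following Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}. Their results allow a loss of $p^{\varepsilon\ell}$ once $\ell$ is large, so they do not reach the case of fixed $\ell$ and large $p$. Conversely, our error $C\ell$ is negligible for large $p$, uniformly in $\ell$, but it is not negligible for a fixed prime.

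\subsection{Other rings}
Consider an arbitrary modulus $N=\prod p^{\ell_p}$. List the digits of $x$, and those of $z$, by running through the prime powers $p^{\ell_p}$ in some fixed order. Branching is defined as before, and each prime acquires an exponent $\Sigma_p$.

\begin{thm}\label{thm:N}
A random flag over $\Z/(N)$ with branching $(k,r)$ satisfies
\[
\I(a;h)\geq\sum_{p\mid N}\big(\Sigma_p\log p-C\ell_p\big).
\]
For branching numbers as in Theorem~\ref{thm:sharp}, this is sharp up to $C\sum\ell_p\log(2n\ell_p)$.
\end{thm}

In a finite valuation ring, digits are taken with respect to a uniformizer and a set of representatives for the residue field. Part of Theorem~\ref{thm:main} holds in this generality.

\begin{thm}\label{thm:val}
Let $R$ be a finite valuation ring of length $\ell$ and residue characteristic $p$. A random flag over $R$ with branching $(k,r)$ satisfies
\[
\I(a;h)\geq\sum_{j<\ell}\min\{1,\gamma_j\}\log p-C\ell.
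\]
For $R=\F_p[t]/(t^\ell)$ this is sharp, in the sense of Theorem~\ref{thm:sharp}.
\end{thm}

Thus $\Z/(p^\ell)$ and $\F_p[t]/(t^\ell)$ differ exactly by the carries. We do not determine the sharp bound for the remaining valuation rings. Theorem~\ref{thm:lift} with an arbitrary residue field is also left open.

\subsection{Method}
The proof has two parts. The first is a resampling argument, which reduces Theorem~\ref{thm:main} to planar statements over $\F_p$ and $\Z/(p^2)$. It is an entropy counterpart of the high--low method of Guth, Solomon and Wang \cite{GSW}, and of the induction on scales in \cite{OS,RW}.

The second part is the statement over $\Z/(p^2)$, Theorem~\ref{thm:rich}. We borrow from \cite{Le} the idea of a polynomial with the slope as an extra variable. Prescribing its derivatives along an unknown direction is a device that we recall from work on list decoding of Reed--Solomon codes. We borrow from Arsovski \cite{Ar} the idea of moving $\Z/(p^\ell)$ into a multiplicative group. Lines then become solutions of a differential equation with non-zero $p$-curvature, and this is what detects the carry.

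\section{Random flags over a field}
In this section and the next, $n=1$. For a random flag, let $\mu$ and $\nu$ be the laws of $a$ and $h$, and put
\[
\phi(a,h)=\frac{\Pr(a,h)}{\mu(a)\nu(h)}=\frac{\Pr(a\mid h)}{\mu(a)}=\frac{\Pr(h\mid a)}{\nu(h)}.
\]
Then $\I(a;h)=\E\log\phi$. Suppose that, for some $\Phi>0$, some absolute $c>0$ and all $\Delta\leq\Phi$,
\begin{equation}\label{eq:level}
\Pr(\Delta/2<\phi\leq\Delta)\leq C(\Delta/\Phi)^c.
\end{equation}
Summing over dyadic values of $\Delta$ gives $\Pr(\phi\leq\Phi/u)\leq Cu^{-c}$ for $u\geq1$, and $\I(a;h)\geq\log\Phi-C$.

\begin{prop}\label{prop:field}
Consider a random flag over a finite field of characteristic $p$. Assume that $x$ is $k$-spread given $h$ and that $z$ is $r$-spread given $a$, where $k,r\geq2$. Then \eqref{eq:level} holds with $\Phi=\min\{p,kr\}$ and $c=1/3$.
\end{prop}

\begin{proof}
Let $a,a'$ be conditionally independent copies of the point, given $h$. Two distinct points lie on at most one line, so $\Pr(a'=a_2\mid a=a_1)\leq1/(kr)$ for $a_1\neq a_2$. For $a_1=a_2$ this probability is at most $1/k$. Hence $\mu(a_2)\leq1/(kr)+\mu(a_2)/k$, and so $\mu\leq2/(kr)$ everywhere. Dually, $\nu\leq2/(kr)$.

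Let $\Delta=\Phi/\Lambda$ with $\Lambda\geq1$. Let $G$ be the set of flags with $\Delta/2<\phi\leq\Delta$, and let $\theta=\Pr(G)$. If $(a,h)\in G$, then $\Delta\mu(a)<2\Pr(a\mid h)\leq2/k$, and also $\Delta\mu(a)\leq2/\Lambda$. Put $k'=\max\{k,\Lambda\}/2$ and $r'=\max\{r,\Lambda\}/2$. We may then select each point occurring in $G$ with probability $k'\Delta\mu(a)$, and each line occurring in $G$ with probability $r'\Delta\nu(h)$, all independently.

On average we select at most $k'\Delta$ points and at most $r'\Delta$ lines, and they have at least $k'r'\Delta\theta$ incidences. Taking expectations in \eqref{eq:lewko}, and using Jensen's inequality, we get
\[
\theta\leq3\Big(\frac{\Delta}{k'r'}\Big)^{1/3}+\frac1{k'}+\frac1{r'}+\frac{2\Delta}p\leq C\Lambda^{-1/3}.\qedhere
\]
\end{proof}

\section{Random flags over $\Z/(p^2)$}
A bar denotes reduction modulo $p$. A line is \emph{$k$-rich} for a set $P$ if it contains $k$ points of $P$ with distinct residues $\bar x$. The following is our main technical result. It is proved in Section~\ref{sec:proof}.

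\begin{thm}\label{thm:rich}
Let $1\leq k\leq p$ be an integer, let $D\geq p$, and let $P$ be a set of at most $kD$ points over $\Z/(p^2)$. Then there is a set $\mathcal E$ of at most $CpD/k$ lines over $\F_p$ such that at most $CD^2/k$ of the $k$-rich lines have their reduction outside $\mathcal E$.
\end{thm}

\begin{prop}\label{prop:carry}
Consider a random flag over $\Z/(p^2)$. Assume that $\bar x$ is $k$-spread given $h$ and that $\bar z$ is $r$-spread given $a$, where $k,r\geq2$. Then $\I(a;h)\geq\log(kr)-C$.
\end{prop}

\begin{proof}
Note that $k,r\leq p$. The reduced flag $(\bar a,\bar h)$ satisfies the hypotheses of Proposition~\ref{prop:field}, and $\I(a;h)\geq\I(\bar a;\bar h)$. So we may assume that $kr\geq p$. Write $\bar\nu$ and $\bar\phi$ for the quantities attached to the reduced flag. For an absolute constant $C_1$ and all $u\geq1$,
\begin{equation}\label{eq:bar}
\Pr(\bar\phi\leq p/u)\leq C_1u^{-1/3}.
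\end{equation}
Let $\Delta=kr/\Lambda$ with $\Lambda\geq1$, define $G$ and $\theta$ as in the previous proof, and put $u=\Lambda^{1/8}$. We show that $\theta\leq C\Lambda^{-1/24}$, which is \eqref{eq:level} with $\Phi=kr$.

\emph{Case 1: $\Delta\leq p/u^2$.} We have $\E(\bar\phi/\phi)\leq1$, so $\Pr(\bar\phi\geq u\phi)\leq1/u$. By \eqref{eq:bar}, $\theta\leq C_1u^{-1/3}+1/u$.

\emph{Case 2: $\Delta>p/u^2$.} Then $k\geq kr/p>\Lambda/u^2$. We may therefore assume that $k\theta\geq128$ and $\theta\geq4C_1u^{-1/3}$, as otherwise we are done.

Let $\mathcal L$ be the set of lines $h$ with $\Pr(G\mid h)\geq\theta/2$ and $\bar\nu(\bar h)\leq u/(pr)$. The first condition holds with probability at least $\theta/2$. Failure of the second forces $\bar\phi<p/u$, since $\Pr(\bar h\mid\bar a)\leq1/r$. Thus $\nu(\mathcal L)\geq\theta/4$. Each $h\in\mathcal L$ occurs in $G$, so $\nu(h)\leq2/(r\Delta)$.

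Form a random set $P$ by selecting each point occurring in $G$ with probability $k\Delta\mu(a)/2$, independently. For $(a,h)\in G$, this number lies between $k\Pr(a\mid h)/2$ and $k\Pr(a\mid h)\leq1$.

Fix $h\in\mathcal L$. For each residue $\bar x$, add up the selection probabilities of the points $a$ with this residue and with $(a,h)\in G$. The sum is at most $1$, so one of these points is selected with probability at least half the sum. The number of residues which are hit is therefore a sum of independent indicators, of mean at least $k\theta/8\geq16$. By Chebyshev's inequality, $h$ is $k_1$-rich with probability at least $3/4$, where $k_1=\lceil k\theta/16\rceil$. By Markov's inequality, $|P|\leq2k\Delta$ with probability at least $3/4$.

Consequently there is a set $P$, with $|P|\leq2k\Delta$, whose $k_1$-rich lines in $\mathcal L$ have $\nu$-measure at least $\theta/8$. Apply Theorem~\ref{thm:rich} with $k_1$ and $D=32u^2\Delta/\theta\geq p$:
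\[
\frac\theta8\leq\frac{CD^2}{k_1}\cdot\frac2{r\Delta}+\frac{CpD}{k_1}\cdot\frac u{pr}\leq\frac{Cu^4}{\theta^3\Lambda}.
\]
Hence $\theta\leq C\Lambda^{-1/8}$.
\end{proof}

\section{Random flags over finite valuation rings}
Let $R$ be a finite valuation ring with uniformizer $\pi$, length $\ell$ and residue characteristic $p$. The following lemma removes the last one or two levels of a flag, and keeps track of the information they hold.

\begin{lem}\label{lem:resample}
Let $(a,h)$ be a random flag over $R$ with branching $(k,r)$. Suppose that $k_{c,i},r_{c,i'}\geq2$, and put $j=i+i'$ and $e=\ell-j$. Assume that $e=1$, or that $e=2$ and $R=\Z/(p^\ell)$. Then there is a random flag $(a^*,h^*)$ over $R/(\pi^j)$, with the same branching numbers at the levels below $j$, such that
\[
\I(a;h)\geq\I(a^*;h^*)+\log\min\{p^e,k_{c,i}\,r_{c,i'}\}-C.
\]
\end{lem}

\begin{proof}
Let $x^-$ be the string of digits of $x$ preceding $x_{c,i}$, and $z^-$ the string of digits of $z$ preceding $z_{c,i'}$. Write $x_c=x^0+\pi^i\tilde x$ and $z_c=z^0+\pi^{i'}\tilde z$, where $x^0$ and $z^0$ collect the lower digits. Put
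\[
U=y-\sum_{c'>c}z_{c'}x_{c'}-z^0(x_c-x^0),\qquad V=b+\sum_{c'<c}z_{c'}x_{c'}+z_cx^0.
\]
Then $U$ is a function of $(a,z^-)$, and $V$ is a function of $(h,x^-)$. For any point and any hyperplane, incident or not,
\begin{equation}\label{eq:UV}
y-z\cdot x-b=U-V-\pi^j\tilde z\tilde x.
\end{equation}
On flags we thus have $U\equiv V$ modulo $\pi^j$. It follows that
\[
B=(x^-,\ z^-,\ U\bmod\pi^j)
\]
is a function of $(a,z^-)$, and also a function of $(h,x^-)$.

\emph{The local flag.} Condition on $B$, and fix $w\in R$ congruent to $U$ and $V$ modulo $\pi^j$. Write $U=w+\pi^j\tilde y$ and $V=w+\pi^j\tilde b$. By \eqref{eq:UV}, the pairs $\tilde a=(\tilde x,\tilde y)$ and $\tilde h=(\tilde z,\tilde b)$ form a planar flag over $R/(\pi^e)$. Given $B$, they are functions of $a$ and of $h$ respectively.

Since $(B,\tilde h)$ is a function of $(h,x^-)$, the residue of $\tilde x$ is $k_{c,i}$-spread given $(B,\tilde h)$. Likewise, the residue of $\tilde z$ is $r_{c,i'}$-spread given $(B,\tilde a)$. Propositions~\ref{prop:field} and~\ref{prop:carry} now give
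\[
\I(a;h\mid B)\geq\I(\tilde a;\tilde h\mid B)\geq\log\min\{p^e,k_{c,i}\,r_{c,i'}\}-C.
\]

\emph{The resampled flag.} Let $a'$ and $h'$ be conditionally independent given $B$, with $(a',B)$ distributed as $(a,B)$ and $(h',B)$ distributed as $(h,B)$. By \eqref{eq:UV}, they are incident modulo $\pi^j$. Let $(a^*,h^*)$ be their reduction. The variable $B$ is a function of $(a,h)$, and the same function of $(a',h')$. Hence
\[
\I(a;h)-\I(a';h')=\Ent(a',h')-\Ent(a,h)=\I(a;h\mid B).
\]
As $\I(a';h')\geq\I(a^*;h^*)$, the inequality follows.

It remains to check the branching, and by symmetry we only consider $x$. The string $x^-$ is part of $B$, so its joint law with the hyperplane is unchanged by resampling. This takes care of the digits in $x^-$.

Let $d$ be any other digit, with branching number $\kappa$, and let $W$ be the string preceding it. Then $B$ is a function of $(h,W)$, so $d$ is $\kappa$-spread given $(B,W)$. Hence the resampled digit $d'$ is $\kappa$-spread given $(B,W')$. By conditional independence it is $\kappa$-spread given $(B,W',h')$, and therefore given $(W',h')$. Finally, reduction modulo $\pi^j$ only coarsens the conditioning.
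\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\ell$, the case $\ell=0$ being trivial. Note that $\sigma_0,\dots,\sigma_{j-1}$ depend only on the branching numbers at the levels below $j$.

If $\sigma_{\ell-1}=0$, reduce the flag modulo $p^{\ell-1}$. If $\sigma_{\ell-1}=\min\{1,\gamma_{\ell-1}\}>0$, apply Lemma~\ref{lem:resample} with $e=1$ to a triple $(c,i,i')$ attaining $\gamma_{\ell-1}$. In the remaining case $\sigma_{\ell-1}=\gamma_{\ell-2}-1>0$. Then $\sigma_{\ell-2}=1$, so $\gamma_{\ell-2}=\sigma_{\ell-2}+\sigma_{\ell-1}$, and we apply the lemma with $e=2$ to a triple attaining $\gamma_{\ell-2}$.

Each step loses at most a constant. The last assertion follows from \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose the digits of $x$ and $z$ independently. Take $x_{c,i}$ uniform on $\{0,\dots,\lceil k_{c,i}\rceil-1\}$. Take $z_{c,i}=0$ if $r_{c,i}=1$, and uniform on $\{0,\dots,\lceil2r_{c,i}\rceil-1\}$ otherwise. The integer
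\[
s_j=\sum_c\sum_{i+i'=j}x_{c,i}\,z_{c,i'}
\]
is non-negative, and its largest possible value $m_j$ is at most $2n\ell p^{\gamma_j}$.

Let $b=\sum_{j<\ell}b_jp^j$, where the $b_j$ are further independent integers. We take $b_j=0$ if $m_j=0$, and otherwise $\Pr(b_j=u)$ proportional to $2^{-|u|/(\ell m_j)}$. Then $y=\sum_{j<\ell}(b_j+s_j)p^j$.

Since $x$ is independent of $h$, its digits are spread as required. For fixed $x$, changing $z$ shifts each $s_j$ by at most $m_j$, so it changes the probability of each value of $y$ by a factor of at most $2$. Given $a$, any two admissible values of $z$ therefore have probabilities within a factor of $2$. So $z_{c,i}$ is $r_{c,i}$-spread given $a$ and the preceding digits.

Write $b_j+s_j=u_j+pv_j$ with $|u_j|\leq p/2$, and put $v_{-1}=0$. Then $|u_j|\leq|b_j+s_j|$ and $|v_j|\leq2|b_j+s_j|/p$. Thus $y=\sum_{j<\ell}(u_j+v_{j-1})p^j$, with
\[
\E|u_j+v_{j-1}|\leq Cn\ell^2p^{\sigma_j}.
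\]
An integer random variable of mean absolute value $m$ has entropy at most $\log(1+m)+C$. We conclude that
\[
\I(a;h)=\Ent(x,y)-\Ent(x)\leq\Ent(y)\leq\Sigma\log p+C\ell\log(2n\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
For the lower bound, run the same induction using only $e=1$. For sharpness, use the same construction with powers of $t$ in place of powers of $p$. Now $y=\sum u_jt^j$, so the terms $v_{j-1}$ are absent.
\end{proof}

\section{Applications}

\subsection{Lifting modulo $p^2$}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $J$ be the number of incidences, and put $k=J/(4|L|)$ and $r=J/(4|P|)$. We may assume that $k,r\geq2$. Repeatedly delete a line with fewer than $k$ remaining points, or a point on fewer than $r$ remaining lines. At least $J/2$ incidences survive.

By injectivity, the points on a line have distinct $\bar x$, and the lines through a point have distinct $\bar z$. So Proposition~\ref{prop:carry} applies to a uniformly random surviving incidence. By \eqref{eq:count} we get $J\leq C|P||L|/(kr)$, that is, $J^3\leq C(|P||L|)^2$.
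\end{proof}

\subsection{Branching without delay}
We recall Mann's theorem \cite{Ma}. Let $A$ and $B$ be sets of non-negative integers containing $0$, with $|A\cap[1,u]|\geq\alpha u$ and $|B\cap[1,u]|\geq\beta u$ for all integers $u\geq1$. Then $|(A+B)\cap[1,u]|\geq\min\{1,\alpha+\beta\}\,u$ for all such $u$.

\begin{proof}[Proof of Corollary~\ref{cor:mann}]
Put
\[
\mathsf A=\bigcup_{k_i\geq2}[i,\,i+\log_pk_i],\qquad\mathsf B=\bigcup_{r_i\geq2}[i,\,i+\log_pr_i].
\]
Then $\Sigma$ is the Lebesgue measure of $(\mathsf A+\mathsf B)\cap[0,\ell]$. Round the lengths of these intervals up to multiples of $1/m$. This changes $\Sigma$ by at most $2\ell/m$.

Let $A$ consist of $0$, of all integers above $m\ell$, and of the integers $u$ with $[(u-1)/m,u/m]\subseteq\mathsf A$. Define $B$ in the same way. The hypotheses of Mann's theorem hold, because $\mathsf A$ and $\mathsf B$ meet each unit interval $[i,i+1)$ in an initial segment.

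Both $\mathsf A$ and $\mathsf B$ contain $0$, so $[(u-1)/m,u/m]\subseteq\mathsf A+\mathsf B$ for each $u\in(A+B)\cap[1,m\ell]$. Letting $m\to\infty$, we find that $\Sigma\geq\min\{1,\alpha+\beta\}\,\ell$.
\end{proof}

\subsection{Composite moduli}
\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $(a_p,h_p)$ be the reduction of the flag modulo $p^{\ell_p}$, and let $W_p$ be the reduction of $a$ modulo the earlier prime powers. By the chain rule,
\[
\I(a;h)=\sum_p\I(a_p;h\mid W_p)\geq\sum_p\I(a_p;h_p\mid W_p).
\]
The variable $W_p$ is a function of $a$. It is also a function of $h$ and the digits of $x$ at the earlier primes. So, given $W_p$, the flag $(a_p,h_p)$ has the branching prescribed at $p$, and Theorem~\ref{thm:main} applies. For sharpness, take independent examples from Theorem~\ref{thm:sharp} at the various primes.
\end{proof}

\section{Proof of Theorem~\ref{thm:rich}}\label{sec:proof}
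Put
\[
M=\lceil1000D/k\rceil,\qquad E=\lceil45D\rceil,\qquad K=kM.
\]
Then $1000D\leq K\leq1001D$, so $K\geq21E$ and $E^2>2M|P|$. We will find a set $\mathcal E$ with $|\mathcal E|\leq4pM$ outside which there are at most $4EM$ rich lines. If $M>p$, we let $\mathcal E$ consist of all $p^2$ lines. So assume that $M\leq p$, and hence $K\leq p^2$.

\subsection{The polynomial}
Let $\OO=\F_p[[\tau]]$ and $T=1+\tau$. As $T^{p^2}=1+\tau^{p^2}$, the power $T^x$ modulo $\tau^{p^2}$ depends only on $x$ modulo $p^2$. We represent residues by non-negative integers. A point $(x,y)$ becomes the point $(T^x,T^y)$, and a line $(z,b)$ becomes the curve $Y=T^bX^z$. These curves are tangent to the derivation
\[
\X=X\partial_X+ZY\partial_Y,
\]
once the variable $Z$ is specialized to $\bar z$.

\begin{lem}\label{lem:poly}
There is a polynomial $Q\in\OO[X,Y,Z]$, not divisible by $\tau$, with $\deg_XQ,\deg_YQ<E$ and $\deg_ZQ<M$, which has the following properties.
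\begin{itemize}
\item[i)] For each $k$-rich line $(z,b)$, the polynomial $Q(X,T^bX^z,\bar z)$ becomes divisible by $\tau^K$ on substituting $X=1+\tau\xi$.
\item[ii)] $\X Q$ is non-zero, and coprime to $Q$ over $\F_p((\tau))$.
\end{itemize}
\end{lem}

\begin{proof}
We require that $(\X^jQ)(T^x,T^y,Z)=0$, identically in $Z$, for all $(x,y)\in P$ and $0\leq j<M$. Since $\deg_Z\X^jQ<2M$, these are at most $2M^2|P|$ linear conditions on $E^2M$ coefficients. There is a non-zero solution over $\F_p((\tau))$. We scale it to have coefficients in $\OO$, not all divisible by $\tau$.

Let $(z,b)$ be rich, and put $f(X)=Q(X,T^bX^z,\bar z)$. Then $(X\partial_X)^jf=(\X^jQ)(X,T^bX^z,\bar z)$. If $(x,y)\in P$ is on the line, then $T^{b+zx}\equiv T^y$ modulo $\tau^{p^2}$. Hence the derivatives of $f$ of order less than $M$ vanish at $T^x$ modulo $\tau^{p^2}$.

Suppose that $f(1+\tau\xi)=\tau^mg(\xi)$, with $m<K$ and $g$ not divisible by $\tau$. The reduction $\bar g\in\F_p[\xi]$ has degree at most $m$, because the coefficient of $\xi^i$ in $f(1+\tau\xi)$ is divisible by $\tau^i$. On the other hand $(T^x-1)/\tau\equiv\bar x$ modulo $\tau$, and $m<p^2$. So the derivatives of $\bar g$ of order less than $M$ vanish at $k$ distinct residues $\bar x$. As $M\leq p$, this gives $K$ roots counted with multiplicity, a contradiction. Thus i) holds.

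To obtain ii), replace $Q$ by $Q+c_1X+c_0$ with $c_0,c_1\in\tau^K\OO$. This preserves i). Choose $c_1$ so that $\X Q+c_1X\neq0$. Each of the finitely many irreducible factors of this polynomial divides $Q+c_1X+c_0$ for at most one value of $c_0$, and we avoid these values.
\end{proof}

Substitute $X=1+\tau\xi$ and $Y=1+\tau\eta$. Write $Q=\tau^mQ_0$, where $Q_0\in\OO[\xi,\eta,Z]$ has non-zero reduction $\bar Q$ modulo $\tau$. Expanding $Q$ in powers of $X-1$ and $Y-1$ shows that $m\leq2E$. Put
\[
\rho=K-2E\geq19E.
\]
For a line $h=(z,b)$, define $\eta_h\in\OO[\xi]$ by $1+\tau\eta_h=T^bX^z$. Then $\eta_h\equiv\bar z\xi+\bar b$ modulo $\tau$, and
\begin{equation}\label{eq:small}
Q_0(\xi,\eta_h,\bar z)\equiv0\pmod{\tau^\rho}\qquad\text{for every rich line }h.
\end{equation}

\subsection{The exceptional set}
Let $\lambda=(z,b)$ be a line over $\F_p$, and let $F\in\F_p[\xi,\eta,Z]$. We write $e_\lambda(F)$ for the multiplicity of $\eta=z\xi+b$ as a root of $F(\xi,\eta,z)$. This is $\infty$ if the latter polynomial is zero.

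\begin{lem}\label{lem:mult}
We have $e_\lambda(\bar Q)\leq3E/p$ for all $\lambda$ outside a set $\mathcal E$ of size at most $4pM$.
\end{lem}

\begin{proof}
Suppose that $F$ and $G$ are coprime in $\F_p(\xi)[\eta,Z]$, with degree at most $d$ in $\eta$ and at most $M$ in $Z$. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives
\begin{equation}\label{eq:bezout}
\sum_\lambda\min\{e_\lambda(F),e_\lambda(G)\}\leq2dM.
\end{equation}
Indeed, if the minimum at $\lambda$ is $e$, then $F$ and $G$ lie in the ideal $(Z-z,(\eta-z\xi-b)^e)$, which has colength $e$.

Let $F$ be an irreducible factor of $\bar Q$, let $|F|$ be its total degree in $\xi,\eta$, and put $\mathcal D=\partial_\xi+Z\partial_\eta$. Note that $e_\lambda(F)$ is finite unless $F$ is a multiple of $Z-z$. There are four cases.

\emph{Case 1: $\mathcal DF\neq0$.} Then $F\nmid\mathcal DF$, since $|\mathcal DF|<|F|$. Also $e_\lambda(\mathcal DF)\geq e_\lambda(F)$. By \eqref{eq:bezout}, $\sum_\lambda e_\lambda(F)\leq2M\deg_\eta F$. This is trivially true when $\deg_\eta F=0$.

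\emph{Case 2: $\mathcal DF=0$ and $|F|<p$.} The top homogeneous part of $F$ in $\xi,\eta$ has the form $c(Z)(\eta-Z\xi)^{|F|}$, so $|F|\leq\deg_ZF$. Hence at most $p\deg_ZF$ lines have $e_\lambda(F)>0$, and this is also true for $F=Z-z$. We put these lines in $\mathcal E$.

\emph{Case 3: $\mathcal DF=0$, $|F|\geq p$ and $\partial_\eta F=0$.} Each $e_\lambda(F)$ is a multiple of $p$, and their sum is at most $p\deg_\eta F$. So at most $\deg_\eta F$ lines have $e_\lambda(F)>0$, and we put them in $\mathcal E$.

\emph{Case 4: $\mathcal DF=0$, $|F|\geq p$ and $\partial_\eta F\neq0$.} Applying \eqref{eq:bezout} to $F$ and $\partial_\eta F$, we get $\sum_\lambda\max\{e_\lambda(F)-1,0\}\leq2M\deg_\eta F$. There are at most $2E/p$ such factors, counted with multiplicity.

So far $\mathcal E$ has at most $pM+E\leq2pM$ lines. For the other lines, $e_\lambda(\bar Q)\leq2E/p+\varepsilon_\lambda$, where $\varepsilon_\lambda\geq0$ and $\sum\varepsilon_\lambda\leq2ME$. We add to $\mathcal E$ the at most $2pM$ lines with $\varepsilon_\lambda>E/p$.
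\end{proof}

\subsection{The $p$-curvature estimate}
Fix a slope $z\in\F_p$, put $Z=z+t$, and let $\Lambda=\F_p(\xi)[[\tau,t]]$. For $s\in\{0,\rho\}$, consider the valuation
\[
v_s\Big(\sum c_{ij}\tau^it^j\Big)=\min\{i+sj:\ c_{ij}\neq0\}
\]
on $\Lambda$. For $f\neq0$, let $w(f)$ be the order in $t$ of the reduction of $\tau^{-v_0(f)}f$ modulo $\tau$. Then $w$ is non-negative and additive on products, and
\begin{equation}\label{eq:w}
v_0(f)\leq v_\rho(f)\leq v_0(f)+\rho\,w(f).
\end{equation}

Let $\partial=X\partial_X=\tau^{-1}X\partial_\xi$. The derivation $\partial^p-\partial$ kills $\tau$, $t$ and $X$, so it vanishes on $\Lambda$ by continuity. It then vanishes on the completion $\mathcal K_s$ of the fraction field of $\Lambda$ at $v_s$, and on the separable extensions of $\mathcal K_s$.

\begin{lem}\label{lem:tame}
In a finite extension of $\mathcal K_s$ of degree prime to $p$, we have $v_s(\partial f)\geq v_s(f)-1$ for all $f$.
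\end{lem}

\begin{proof}
The derivation $\delta=\tau\partial$ preserves the valuation ring of $\mathcal K_s$, and it kills the uniformizer $\tau$. The extension is tame, so it lies in a field $\mathcal K'(\tau^{1/m})$ with $\mathcal K'$ unramified over $\mathcal K_s$ and $p\nmid m$.

The valuation ring of this field is generated by two elements. One is the uniformizer $\tau^{1/m}$, which $\delta$ kills. The other is a root $\theta$ of an integral polynomial $g$ with $g'(\theta)$ a unit, and $\delta\theta=-g^\delta(\theta)/g'(\theta)$ is integral. So $\delta$ preserves this valuation ring and kills a uniformizer, whence $v_s(\delta f)\geq v_s(f)$.
\end{proof}

Now let $\lambda=(z,b)\notin\mathcal E$ be the reduction of $n_\lambda\geq1$ rich lines, and put $e=e_\lambda(\bar Q)$. By \eqref{eq:small} and Lemma~\ref{lem:mult}, $1\leq e\leq3E/p<p$. By Hensel's lemma, $Q_0$ has a monic factor $W_\lambda\in\Lambda[\eta]$ which reduces to $(\eta-z\xi-b)^e$ and is coprime to its cofactor modulo $(\tau,t)$. Let $\eta_1,\dots,\eta_e$ be the roots of $W_\lambda$, and put $Y_i=1+\tau\eta_i$. Define
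\[
Q_1=\tau\X Q_0=X\partial_\xi Q_0+ZY\partial_\eta Q_0\in\OO[\xi,\eta,Z],
\]
and
\[
R_\lambda=\prod_iQ_1(\eta_i),\qquad S_\lambda=\prod_iY_i\,\partial_\eta Q_0(\eta_i).
\]
These two products are symmetric in the roots, so they lie in $\Lambda$. By part ii) of Lemma~\ref{lem:poly}, $R_\lambda\neq0$.

\begin{lem}\label{lem:local}
We have $n_\lambda\leq2w(R_\lambda)$.
\end{lem}

\begin{proof}
For either value of $s$, the splitting field of $W_\lambda$ over $\mathcal K_s$ has degree dividing $e!$, so Lemma~\ref{lem:tame} applies to it. The roots are integral, and so are the elements
\[
g_i=\frac{\partial Y_i}{Y_i}-Z.
\]
Differentiating $Q_0(\xi,\eta_i,Z)=0$ gives $Q_1(\eta_i)=-g_iY_i\,\partial_\eta Q_0(\eta_i)$. Hence $S_\lambda\neq0$, and
\begin{equation}\label{eq:RS}
v_s(R_\lambda)=v_s(S_\lambda)+\sum_iv_s(g_i).
\end{equation}

\emph{An upper bound for $s=0$.} In characteristic $p$, a logarithmic derivative $\omega=\partial Y/Y$ satisfies Jacobson's identity $\partial^{p-1}\omega+\omega^p=\partial^pY/Y$; see \cite{Ja}. Here $\partial^p=\partial$ and $\partial Z=0$. Taking $\omega=Z+g_i$, we obtain
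\[
\partial^{p-1}g_i+g_i^p-g_i=Z-Z^p=t-t^p.
\]
The right-hand side has $v_0=0$. By Lemma~\ref{lem:tame}, the left-hand side would have positive valuation if $v_0(g_i)>p-1$. Therefore
\begin{equation}\label{eq:upper}
\sum_iv_0(g_i)\leq ep.
\end{equation}

\emph{A lower bound for $s=\rho$.} Let $h$ be a rich line reducing to $\lambda$, and put $Y_h=1+\tau\eta_h$. By \eqref{eq:small} and $v_\rho(t)=\rho$, we have $v_\rho(Q_0(\xi,\eta_h,Z))\geq\rho$. The cofactor of $W_\lambda$ takes a unit value at $\eta_h$, so
\[
\sum_iv_\rho(\eta_i-\eta_h)\geq\rho.
\]
Write $Y_i=Y_h(1+\tau\epsilon)$, where $\epsilon=(\eta_i-\eta_h)/Y_h$. Since $\partial Y_h/Y_h=z$, we have $g_i=\tau\partial\epsilon/(1+\tau\epsilon)-t$. By Lemma~\ref{lem:tame},
\[
v_\rho(g_i)\geq\min\{v_\rho(\eta_i-\eta_h),\ \rho\}.
\]
Let $J_h$ be the set of indices $i$ with $v_\rho(\eta_i-\eta_h)>p-1$. The other indices contribute at most $ep$ to the sum above. It follows that $\sum_{i\in J_h}v_\rho(g_i)\geq\rho-ep$.

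If $h'\neq h$ also reduces to $\lambda$, then $Y_h/Y_{h'}=(T^{b'}X^{z'})^p$ for integers $b',z'$ which are not both divisible by $p$. As $T^{b'}X^{z'}\equiv1+\tau(b'+z'\xi)$ modulo $\tau^2$, we get $v_\rho(\eta_h-\eta_{h'})=p-1$. So the sets $J_h$ are disjoint, and
\begin{equation}\label{eq:lower}
\sum_iv_\rho(g_i)\geq n_\lambda(\rho-ep).
\end{equation}

Combining \eqref{eq:w}, \eqref{eq:RS}, \eqref{eq:upper} and \eqref{eq:lower}, we find that
\[
\rho\,w(R_\lambda)\geq v_\rho(R_\lambda)-v_0(R_\lambda)\geq n_\lambda(\rho-ep)-ep\geq n_\lambda(\rho-2ep).
\]
Finally, $2ep\leq6E\leq\rho/2$.
\end{proof}

\subsection{Conclusion}
We may assume that some rich line has its reduction outside $\mathcal E$, so that $Q_0$ involves $\eta$. Let $\mathcal R\in\OO[\xi,Z]$ be the resultant of $Q_0$ and $Q_1$ with respect to $\eta$. It is non-zero by Lemma~\ref{lem:poly}, and $\deg_Z\mathcal R\leq2EM$. Remove from $\mathcal R$ the largest possible power of $\tau$, and let $\bar{\mathcal R}\in\F_p(\xi)[Z]$ be the reduction of what is left.

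For a fixed slope $z$, the factors $W_\lambda$ have pairwise coprime reductions, so their product divides $Q_0$ in $\Lambda[\eta]$. By multiplicativity of the resultant, the product of the corresponding $R_\lambda$ divides $\mathcal R$ in $\Lambda$. Hence $\sum w(R_\lambda)$, taken over the lines of slope $z$, is at most the order of vanishing of $\bar{\mathcal R}$ at $Z=z$. Summing over $z\in\F_p$ and using Lemma~\ref{lem:local}, we obtain
\[
\sum_{\lambda\notin\mathcal E}n_\lambda\leq2\deg_Z\bar{\mathcal R}\leq4EM.
\]
Since $4EM\leq CD^2/k$ and $|\mathcal E|\leq4pM\leq CpD/k$, this proves Theorem~\ref{thm:rich}.\qed

\end{document}
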